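\documentclass[12pt]{article}
\usepackage[left=0.9in,right=0.9in,top=0.8in,bottom=0.8in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\SR}{\operatorname{SR}}
\newcommand{\Spec}{\operatorname{SS}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}

\title{Sharp bounds on Scott spectral gaps for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a satisfiable $\Pi_\alpha$ sentence of trees has a model of Scott rank at most $\alpha$ if $\alpha\geq 2$ is a successor ordinal, and at most $\alpha+1$ if $\alpha$ is a limit ordinal. These bounds are optimal for every $\alpha$, and improve the bound $\alpha+2$ of Harrison-Trainor and Kim. We also determine, for every $\alpha\geq 2$, exactly which sets of ordinals are Scott spectra of $\Pi_\alpha$ sentences of trees.
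\end{abstract}

\section{Introduction}

By a theorem of Scott \cite{Sco65}, each countable structure $\mc{A}$ is, up to isomorphism, the only countable model of some sentence of $\mc{L}_{\omega_1\omega}$, called a \emph{Scott sentence} for $\mc{A}$. Following Montalb\'an \cite{MonSR}, the \emph{Scott rank} $\SR(\mc{A})$ is the least $\alpha\geq 1$ for which this sentence can be taken to be $\Pi_{\alpha+1}$. This paper is about how the complexity of a theory constrains the Scott ranks of its models.

\begin{defn}
The \emph{Scott spectrum} of an $\mc{L}_{\omega_1\omega}$ sentence $\varphi$ is
\[\Spec(\varphi)=\{\SR(\mc{A}) : \mc{A}\text{ is a countable model of }\varphi\}.\]
\end{defn}

Montalb\'an asked whether every satisfiable $\Pi_2$ sentence has a model of Scott rank at most $2$. Harrison-Trainor \cite{HT18} showed that the least Scott rank of a model of such a sentence can in fact be arbitrarily large. Gaps of unbounded size also occur for Boolean algebras \cite{GHTM}. For linear orders, Gonzalez and Harrison-Trainor \cite{GHT} proved that a satisfiable $\Pi_\alpha$ sentence has a model of Scott rank at most $\alpha+3$, and that for most $\alpha$ it need not have one of Scott rank at most $\alpha$.

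Our subject is \emph{trees}, meaning rooted trees in the language with a constant $r$ for the root and a binary relation $P$ for the parent. A \emph{sentence of trees} is a sentence all of whose models are trees. Being a tree is a $\Pi_2$ property, so we consider $\Pi_\alpha$ sentences for countable $\alpha\geq 2$. Harrison-Trainor and Kim \cite{HTK} proved that a satisfiable $\Pi_\alpha$ sentence of trees has a model of Scott rank at most $\alpha+2$. They also gave a $\Pi_2$ sentence of trees whose models all have Scott rank at least $2$, and left open the gap between the two bounds. We find the optimal bound at every level. Write
\[
\alpha^*=\begin{cases}\alpha&\text{if $\alpha$ is a successor ordinal,}\\ \alpha+1&\text{if $\alpha$ is a limit ordinal.}\end{cases}
\]

\begin{thm}\label{thm:main}
Let $\alpha\geq 2$. Every satisfiable $\Pi_\alpha$ sentence of trees has a model of Scott rank at most $\alpha^*$, that is, a model with a $\Pi_{\alpha^*+1}$ Scott sentence. The same is true of every satisfiable $\Sigma_{\alpha^*+1}$ sentence of trees.
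\end{thm}

\noindent In particular, Montalb\'an's question has a positive answer for trees. The models in \cite{GHT,HTK} are generic objects produced by a Henkin construction. We instead characterize the Scott rank of a tree by a condition on each set of siblings, and then enforce this condition on a given model, one level at a time, by deleting some subtrees and duplicating others.

The bound cannot be lowered for any $\alpha$, even on the finer scale given by the complexity of Scott sentences.

\begin{thm}\label{thm:lower}
For every $\alpha\geq 2$ there is a satisfiable $\Pi_\alpha$ sentence of trees each of whose models has Scott rank exactly $\alpha^*$ and has no $\Sigma_{\alpha^*+1}$ Scott sentence.
\end{thm}

These two theorems concern the least element of the spectrum. The same methods describe the whole spectrum: it has no gaps from $\alpha^*$ on, and there is just one further restriction.

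\begin{thm}\label{thm:spectra}
Let $\alpha\geq 2$. A set $S\subseteq[1,\omega_1)$ is the Scott spectrum of a $\Pi_\alpha$ sentence of trees if and only if
\begin{enumerate}[(1)]
\item whenever $\gamma\in S$ and $\gamma\geq\alpha^*$, we have $[\alpha^*,\gamma]\subseteq S$; and
\item whenever $\lambda+2k\in S$, where $\lambda\geq\alpha$ is a limit ordinal and $1\leq k<\omega$, we have $\lambda+2k+1\in S$.
\end{enumerate}
\end{thm}

\noindent Letting $\alpha$ vary, the Scott spectra of sentences of trees are exactly the countable and the co-countable subsets of $[1,\omega_1)$. Condition (1) should be compared with a theorem of Gonzalez, Rossegger, and Turetsky \cite{GRT}, who showed that the spectrum of a $\Pi_\alpha$ sentence with fewer than continuum many countable models meets $[\alpha,\omega_1)$ in an initial segment. For trees we need no assumption on the number of models.

\section{Back-and-forth relations and Scott rank}\label{sec:background}

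All structures are countable (possibly finite), and all ordinals other than $\omega_1$ are countable. The $\Sigma_0$ and $\Pi_0$ formulas are the finitary quantifier-free formulas. For $\gamma\geq1$, a $\Sigma_\gamma$ formula is a countable disjunction of formulas $\exists\bar y\,\psi$, with each $\psi$ being $\Pi_\delta$ for some $\delta<\gamma$, and a $\Pi_\gamma$ formula is the negation of a $\Sigma_\gamma$ formula. We identify equivalent formulas. Since our language is finite, we can use the full atomic type at the bottom of the back-and-forth hierarchy.

\begin{defn}
We write $(A,\bar a)\leq_0(B,\bar b)$ if $\bar a$ and $\bar b$ have the same atomic type. For $\gamma\geq 1$, we write $(A,\bar a)\leq_\gamma(B,\bar b)$ if for all $\delta<\gamma$ and $\bar d\in B$ there is $\bar c\in A$ with $(B,\bar b\bar d)\leq_\delta(A,\bar a\bar c)$. We write $\equiv_\gamma$ when $\leq_\gamma$ holds in both directions.
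\end{defn}

We use the following two theorems without further comment.

\begin{thm}[Karp \cite{Karp}]
The following are equivalent: $(A,\bar a)\leq_\gamma(B,\bar b)$; each $\Pi_\gamma$ formula that holds of $\bar a$ in $A$ holds of $\bar b$ in $B$; each $\Sigma_\gamma$ formula that holds of $\bar b$ in $B$ holds of $\bar a$ in $A$.
\end{thm}

\begin{thm}[Montalb\'an \cite{MonSR}]
For $\gamma\geq 1$, we have $\SR(A)\leq\gamma$ if and only if the automorphism orbit of each tuple of $A$ is defined by a $\Sigma_\gamma$ formula without parameters.
\end{thm}

In particular, $\leq_\gamma$ is transitive, passes to subtuples, and implies $\equiv_\delta$ for $\delta<\gamma$. For a limit ordinal $\lambda$, the relations $\leq_\lambda$ and $\equiv_\lambda$ coincide. If a $\Sigma_\gamma$ sentence $\sigma$ holds in $A$, then it has a disjunct $\exists\bar x\,\psi$, with $\psi$ a $\Pi_\delta$ formula and $\delta<\gamma$, such that $A\models\psi(\bar a)$ for some $\bar a$. We call $\bar a$ a \emph{witness} for $\sigma$. Whenever $(A,\bar a)\leq_\delta(B,\bar b)$, the sentence $\sigma$ also holds in $B$.

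In general, no single $\Pi_\delta$ formula expresses being $\geq_\delta(A,\bar a)$. This is why \cite{GHT,HTK} work with the larger classes of formulas $\mathfrak{A}_\delta$ and $\mathfrak{E}_\delta$ of \cite{CGHT}. We only ever need to compare countably many structures, and for that the following is enough.

\begin{lem}\label{lem:define}
Let $\bar a\in A$, let $\delta\geq0$, and let $\mc{C}$ be a countable set of structures. There is a $\Pi_\delta$ formula $\psi$, true of $\bar a$ in $A$, such that for all $B\in\mc{C}$ and $\bar b\in B$,
\[B\models\psi(\bar b)\iff(A,\bar a)\leq_\delta(B,\bar b).\]
\end{lem}
\begin{proof}
For $\delta=0$ take the atomic type of $\bar a$. Otherwise, for each of the countably many pairs $(B,\bar b)$ for which the right side fails, choose a $\Pi_\delta$ formula true of $\bar a$ and false of $\bar b$. Let $\psi$ be the conjunction of these formulas.
\end{proof}

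\section{Back-and-forth relations and trees}\label{sec:trees}

The \emph{level} of a node is its distance from the root. The \emph{cone} $T_x$ consists of $x$ and its descendants, with $x$ as the root. The \emph{components} of $T$ are the cones at the children of the root. For a non-root node $y$, the \emph{siblings} of $y$ are the nodes with the same parent as $y$, including $y$ itself, and $T-y$ is $T$ with the cone $T_y$ deleted.

A \emph{finite subtree} is a finite set of nodes, or a tuple listing such a set, which contains the root and is closed under parents. Its \emph{height} is the largest level that it meets. Every tuple is contained in a finite subtree. If $\bar a$ is a finite subtree and $(A,\bar a)\leq_0(B,\bar b)$, then $\bar b$ is a finite subtree of the same height.

Membership in $T_x$ is a $\Sigma_1$ condition. Relativizing quantifiers, we see that if $\sigma$ is a $\Sigma_\gamma$ or $\Pi_\gamma$ sentence, with $\gamma\geq1$, then ``$T_x\models\sigma$'' is expressed by a formula in $x$ of the same complexity.

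\subsection{Grafting and counting}

Our first lemma is a variant of the decomposition into descendant trees in \cite[Section 3]{HTK}. To \emph{graft} a tree $A$ at a node $u$ of a tree $U$ is to take their disjoint union and identify the root of $A$ with $u$.

\begin{lem}\label{lem:graft}
Let $U$ be a tree and $(u_i)_{i\in I}$ a countable family of nodes of $U$, not necessarily distinct. Let $A$ and $B$ be obtained by grafting trees $A^i$ and $B^i$, respectively, at the $u_i$. Suppose that $(A^i,\bar a_i)\leq_\gamma(B^i,\bar b_i)$ for each $i$, where all but finitely many of the tuples are empty. Let $\bar a$ and $\bar b$ be the concatenations of the $\bar a_i$ and of the $\bar b_i$. Then $(A,\bar c\bar a)\leq_\gamma(B,\bar c\bar b)$ for every $\bar c\in U$.
\end{lem}
\begin{proof}
We use induction on $\gamma$. The atomic type of $\bar a_i$ records which entries are the root of $A^i$ and which are children of the root. So these types, together with $\bar c$, determine the atomic type of $\bar c\bar a$. This proves the case $\gamma=0$. Given $\delta<\gamma$ and a tuple from $B$, split the tuple into a part in $U$ and a (possibly empty) part in each $B^i$. Answer the first part by itself and the other parts by using the hypothesis. Then apply the induction hypothesis for $\delta$, with $A$ and $B$ interchanged.
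\end{proof}

For a tree $A$ and a sentence $\sigma$, let $n_A(\sigma)\in\omega\cup\{\infty\}$ be the number of components of $A$ which satisfy $\sigma$. These numbers determine the back-and-forth relations.

\begin{lem}\label{lem:count}
Let $\gamma\geq1$. Then $A\leq_\gamma B$ if and only if
\begin{enumerate}[(a)]
\item $n_A(\sigma)\geq n_B(\sigma)$ for every $\Sigma_\gamma$ sentence $\sigma$, and
\item $n_A(\sigma)=n_B(\sigma)$ for every $\Sigma_\delta$ sentence $\sigma$ with $1\leq\delta<\gamma$.
\end{enumerate}
In particular, $A\equiv_\gamma B$ if and only if $n_A$ and $n_B$ agree on all $\Sigma_\gamma$ sentences.
\end{lem}
\begin{proof}
If $\sigma$ is $\Sigma_\delta$ with $\delta\geq1$, then so is the sentence ``at least $k$ components satisfy $\sigma$''. This gives the forward direction.

We prove the converse by induction on $\gamma$. Assume (a) and (b), and let $\delta<\gamma$ and $\bar b\in B$. Let $B^1,\dots,B^k$ be the components which meet $\bar b$, and let $\bar b_i$ be the part of $\bar b$ in $B^i$. Choose a $\Sigma_\gamma$ sentence $\sigma_i$, true in $B^i$, such that every component $C$ of $A$ satisfying $\sigma_i$ has the following properties.
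\begin{enumerate}[(i)]
\item There is $\bar c\in C$ with $(B^i,\bar b_i)\leq_\delta(C,\bar c)$.
\item If $\delta\geq1$ and $B^i$ satisfies some $\Sigma_\delta$ sentence $\tau$ with $n_B(\tau)<\infty$, then $C\equiv_\delta B^i$.
\end{enumerate}
For (i), take the existential closure of a formula given by Lemma \ref{lem:define}. For (ii), fix such a $\tau$. By (b), only finitely many components of $A$ satisfy $\tau$. We conjoin $\tau$ and, for each of these components which is not $\equiv_\delta B^i$, a $\Sigma_\delta$ or $\Pi_\delta$ sentence which is false there and true in $B^i$.

For each $I\subseteq\{1,\dots,k\}$, (a) gives $n_A(\bigvee_{i\in I}\sigma_i)\geq|I|$. By Hall's marriage theorem, there are distinct components $A^1,\dots,A^k$ of $A$ with $A^i\models\sigma_i$. Choose $\bar a_i\in A^i$ with $(B^i,\bar b_i)\leq_\delta(A^i,\bar a_i)$.

Let $A^-$ and $B^-$ be the trees left after deleting the $A^i$ and the $B^i$. We claim that $A^-\equiv_\delta B^-$. This is trivial if $\delta=0$. Otherwise let $\tau$ be a $\Sigma_\delta$ sentence, so that $n_A(\tau)=n_B(\tau)$. If this number is infinite, then so are $n_{A^-}(\tau)$ and $n_{B^-}(\tau)$. If it is finite, then $A^i\models\tau$ implies $B^i\models\tau$ by (i), and the converse holds by (ii). In both cases $n_{A^-}(\tau)=n_{B^-}(\tau)$, so the claim follows from the induction hypothesis. Lemma \ref{lem:graft} now gives $\bar a\in A$ with $(B,\bar b)\leq_\delta(A,\bar a)$.
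\end{proof}

\begin{cor}\label{cor:delete}
Let $\gamma\geq1$, and let $T'$ be obtained from $T$ by deleting some of the components of one cone $T_x$. Suppose that each $\Sigma_\gamma$ sentence which holds in a deleted component holds in infinitely many components of $T'_x$. Then $(T,\bar b)\leq_{\gamma+1}(T',\bar b)$ for every $\bar b\in T'$.
\end{cor}
\begin{proof}
Remove from $T_x$ and $T'_x$ the finitely many components which meet $\bar b$, obtaining $A$ and $B$. Then $n_A\geq n_B$ on all sentences, with equality on $\Sigma_\gamma$ sentences. So $A\leq_{\gamma+1}B$ by Lemma \ref{lem:count}, and we apply Lemma \ref{lem:graft}.
\end{proof}

\subsection{A local criterion for Scott rank}

\begin{defn}
Let $\gamma\geq1$ and let $y$ be a non-root node of $T$. We say that $y$ is \emph{$\gamma$-rare} if some $\Sigma_\gamma$ sentence true in $T_y$ holds in $T_z$ for only finitely many siblings $z$ of $y$. A sentence $\theta$ \emph{isolates} $y$ if $T_y\models\theta$ and only finitely many siblings $z$ of $y$ have both $T_z\models\theta$ and $T_z\not\cong T_y$. We say that $y$ is \emph{$\gamma$-isolated} if some $\Sigma_\gamma$ sentence isolates it.
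\end{defn}

A $\gamma$-rare node is $\gamma$-isolated, as is any node whose cone has a $\Sigma_\gamma$ Scott sentence.

\begin{lem}\label{lem:unique}
Suppose that all non-root nodes of $A$ and of $B$ are $\gamma$-isolated. If $A\equiv_\gamma B$, then $A\cong B$.
\end{lem}
\begin{proof}
It is enough to show that $A$ and $B$ have the same number of components in each $\equiv_\gamma$-class $p$. Indeed, we can then match up their components so that each matched pair again satisfies the hypotheses, and so build an isomorphism level by level.

By Lemma \ref{lem:count}, $n_A$ and $n_B$ agree on $\Sigma_\gamma$ sentences. Write $n$ for both. Call $p$ \emph{rare} if its members satisfy a $\Sigma_\gamma$ sentence $\tau$ with $n(\tau)<\infty$.

Suppose that $p$ is rare, and take such a $\tau$. After adding finitely many conjuncts to $\tau$, each component of $A$ or $B$ which satisfies $\tau$ satisfies all of the $\Sigma_\gamma$ sentences true in $p$. Taking a finite disjunction, we find a $\Sigma_\gamma$ sentence $\rho$ which is false in $p$ and true in each of these components that is not in $p$. Then both $A$ and $B$ have exactly $n(\tau)-n(\tau\wedge\rho)$ components in $p$.

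Now suppose that $p$ is not rare and contains a component, say $A_y$. Let $\theta$ be a $\Sigma_\gamma$ sentence isolating $y$. Since $n(\theta)=\infty$, infinitely many components of $A$ are isomorphic to $A_y$. Only finitely many components of $A$ satisfy $\theta$ and lie in rare classes, so by the previous paragraph the same is true of $B$. Thus some component $B_z$ satisfies $\theta$ and lies in a class which is not rare. Let $\theta'$ be a $\Sigma_\gamma$ sentence isolating $z$. If $\sigma$ is $\Sigma_\gamma$ and $B_z\models\sigma$, then $n(\sigma\wedge\theta)=\infty$, and so $A_y\models\sigma$. In particular $A_y\models\theta'$, and the same argument applies with the roles of $y$ and $z$ exchanged. Hence $B_z\in p$. As $n(\theta')=\infty$, the tree $B$ also has infinitely many components in $p$.
\end{proof}

\begin{thm}\label{thm:local}
Let $\gamma\geq1$. A tree $T$ has Scott rank at most $\gamma$ if and only if all of its non-root nodes are $\gamma$-isolated.
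\end{thm}
\begin{proof}
Suppose first that all non-root nodes are $\gamma$-isolated. Let $y$ be a node with parent $x$, and let $\theta$ be a $\Sigma_\gamma$ sentence isolating $y$. After adding finitely many conjuncts to $\theta$, each sibling $z$ with $T_z\models\theta$ has $T_z\leq_\gamma T_y$. Let $z_1,\dots,z_k$ be those among them with $T_{z_i}\not\cong T_y$. By Lemma \ref{lem:unique}, $T_{z_i}\not\equiv_\gamma T_y$. So there is a $\Sigma_\gamma$ sentence $\rho$ which is true in every $T_{z_i}$ and false in $T_y$. Let $\chi_y(v)$ be the $\Sigma_\gamma$ formula which says:
\[T_v\models\theta,\text{ and $v$ has at least $k$ siblings $w\neq v$ with }T_w\models\theta\wedge\rho.\]
If the cone at the parent of $v$ is isomorphic to $T_x$, then $\chi_y(v)$ holds if and only if $T_v\cong T_y$.

Let $\bar a$ be a finite subtree. Consider the conjunction of the atomic type of $\bar a$ and the formulas $\chi_{a_i}(v_i)$ for $a_i\neq r$. It holds of $\bar a$. If it holds of $\bar b$, then by induction on the level of $a_i$ we have $T_{a_i}\cong T_{b_i}$ for every $i$. Cancelling finitely many pairs of isomorphic components, we see that the components of $T_{a_i}$ disjoint from $\bar a$ agree, up to isomorphism and with multiplicities, with the components of $T_{b_i}$ disjoint from $\bar b$. So $\bar a\mapsto\bar b$ extends to an automorphism. Thus the orbit of $\bar a$ is $\Sigma_\gamma$-definable. Quantifying existentially, so is the orbit of every tuple.

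Conversely, suppose that $\SR(T)\leq\gamma$, and let $y$ be a node with parent $x$. We may assume that $y$ is not $\gamma$-rare. Since the orbit of $y$ is $\Sigma_\gamma$-definable, there are $\delta<\gamma$, a tuple $\bar c$ in $T_y$, and a tuple $\bar e$ outside $T_y$ such that $(T,y\bar c\bar e)\leq_\delta(T,z\bar d\bar e)$ implies that $z$ is in the orbit of $y$. By Lemma \ref{lem:define} there is a $\Sigma_\gamma$ sentence $\theta$, true in $T_y$, such that for each sibling $z$ with $T_z\models\theta$ there is $\bar d$ with $(T_y,\bar c)\leq_\delta(T_z,\bar d)$. To see that $\theta$ isolates $y$, we show that $T_z\cong T_y$ for each such $z$ whose cone is disjoint from $\bar e$.

Let $E$ be $T_x$ with the components meeting $\bar e$ deleted. We claim that $E-y\equiv_\delta E-z$. This is trivial if $\delta=0$. Otherwise, each $\Sigma_\delta$ sentence true in $T_z$ is true in $T_y$, and each one true in $T_y$ holds in infinitely many components of $E$. So the claim follows from Lemma \ref{lem:count}. Form $U$ from $T$ by removing the non-root nodes of $E$ and giving $x$ a new child $w$. Grafting $T_y$ at $w$ and $E-y$ at $x$ recovers $T$, with $w$ as $y$. Grafting $T_z$ at $w$ and $E-z$ at $x$ recovers $T$, with $w$ as $z$. By Lemma \ref{lem:graft}, $(T,y\bar c\bar e)\leq_\delta(T,z\bar d\bar e)$. So $z$ is in the orbit of $y$, and $T_z\cong T_y$.
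\end{proof}

\begin{remark}\label{rem:local}
Equivalently, $\SR(T)\leq\gamma$ if and only if the components of $T$ have Scott rank at most $\gamma$ and the children of the root are $\gamma$-isolated. Also, Lemma \ref{lem:unique} now says that two $\equiv_\gamma$-equivalent trees of Scott rank at most $\gamma$ are isomorphic. In this form it is known for arbitrary structures; see \cite{GRT}.
\end{remark}

\section{Proof of the main theorem}\label{sec:main}

Throughout this section, $\alpha=\beta+1$ with $\beta\geq1$. We prove the following stronger form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:strong}
Let $\alpha\geq2$ be a successor ordinal. For every tree $M$ and tuple $\bar a\in M$, there are a tree $N$ and a tuple $\bar b\in N$ such that $(M,\bar a)\leq_\alpha(N,\bar b)$ and $\SR(N)\leq\alpha$.
\end{thm}

\noindent To deduce Theorem \ref{thm:main}, apply this at the successor ordinal $\alpha^*$ to a model $M$ of the given $\Sigma_{\alpha^*+1}$ sentence and a witness $\bar a$ for it.

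By Theorem \ref{thm:local}, we need to make every non-root node $\alpha$-isolated. We first do this for the children of the root, and then repeat inside each component. Later steps only move a cone upwards in the order $\leq_\alpha$, so they cannot make a new $\Sigma_\alpha$ sentence true there. They could make an isolating sentence false. To prevent this we protect a finite set of witnesses in each cone.

\subsection{Pruning at the root}

\begin{lem}\label{lem:prune}
Let $A$ be a tree and let $F$ be a finite set of children of the root. Suppose that for $y,z\in F$, if $A_y\equiv_\alpha A_z$ then $A_y\cong A_z$. Then there is a tree $B$, whose components are copies of components of $A$ and include the $A_y$ for $y\in F$, such that
\begin{enumerate}[(1)]
\item $(A,\bar a)\leq_\alpha(B,\bar a)$ for every tuple $\bar a$ from $\{r\}\cup\bigcup_{y\in F}A_y$, and
\item every child of the root of $B$ is $\alpha$-isolated in $B$.
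\end{enumerate}
\end{lem}
\begin{proof}
In this proof $y$, $y'$, and $z$ range over the children of the root of $A$. We say that $y$ \emph{satisfies} a sentence if $A_y$ does, and that $y$ is \emph{common} if it is not $\alpha$-rare in $A$.

There is a countable set $\mc{S}$ of $\Sigma_\beta$ sentences with the following property: if $y$ satisfies a $\Sigma_\beta$ sentence $\sigma$, then $y$ satisfies some $\tau\in\mc{S}$ such that every $z$ satisfying $\tau$ satisfies $\sigma$. Indeed, for each $y$, each $\bar c\in A_y$, and each $\delta<\beta$, apply Lemma \ref{lem:define} to $(A_y,\bar c)$ and the set of components of $A$, and put the existential closure of the resulting formula into $\mc{S}$. We may assume that $A$ has a component, so that $\mc{S}\neq\varnothing$. Let $\tau_0,\tau_1,\dots$ list $\mc{S}$, with each member appearing infinitely often.

We build increasing sequences of finite sets $R_s\subseteq K_s$. The members of $K_s$ will be kept, and the members of $R_s$, all of which are common, will be repeated. Let $K_0=F$. Let $R_0$ consist of the common $y\in F$ for which the $\Sigma_\alpha$ theory of $A_y$ is minimal, under inclusion, among those of the common members of $F$. At stage $s$ we define $K_{s+1}$ and $R_{s+1}$ as follows.
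\begin{itemize}
\item If some member of $R_s$ satisfies $\tau_s$, or if every $y$ satisfying $\tau_s$ is in $K_s$, change nothing.
\item Otherwise, choose $y\notin K_s$ satisfying $\tau_s$ and add it to $K_s$. If $y$ is common, also add it to $R_s$.
\end{itemize}
Let $K=\bigcup_sK_s$ and $R=\bigcup_sR_s$. The components of $B$ are the $A_y$ for $y\in K$, together with infinitely many further copies of $A_y$ for each $y\in R$.

We check (1). Let $\sigma$ be a $\Sigma_\alpha$ sentence. If a member of $R$ satisfies $\sigma$, then $n_A(\sigma)=\infty$, because that member is common. If not, then none of the added copies satisfies $\sigma$. In either case
\begin{equation}\label{eq:fewer}
n_B(\sigma)\leq n_A(\sigma).
\end{equation}
Now suppose that $\sigma$ is $\Sigma_\beta$ and $n_B(\sigma)<\infty$. Let $y$ satisfy $\sigma$, and choose $\tau\in\mc{S}$ as above. Then $n_B(\tau)<\infty$. So no member of $R$ satisfies $\tau$, and there is a stage $s$ with $\tau_s=\tau$ at which nothing changes. It follows that $y\in K_s$. As $y$ was arbitrary, $n_B(\sigma)=n_A(\sigma)$. Thus equality holds in \eqref{eq:fewer} for all $\Sigma_\beta$ sentences. These inequalities and equalities survive the deletion from both trees of the finitely many components $A_y$ with $y\in F$. Lemmas \ref{lem:count} and \ref{lem:graft} now give (1).

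For (2), it is enough to isolate each $y\in K$, since the same sentence then isolates its copies. If $y$ is $\alpha$-rare in $A$, then it is $\alpha$-rare in $B$ by \eqref{eq:fewer}. So suppose that $y$ is common, and let $t$ be least with $y\in K_t$. There is $y'\in R_t$ with $A_y\leq_\alpha A_{y'}$, and hence with $A_y\equiv_\beta A_{y'}$: if $t>0$ take $y'=y$, and if $t=0$ use the definition of $R_0$.

By Lemma \ref{lem:define}, there is a $\Pi_\beta$ sentence $\pi$ which is satisfied by exactly those $z$ with $A_y\leq_\beta A_z$. If $z$ is added at a stage $s\geq t$, then $z$ satisfies $\tau_s$, while $y'$, and therefore $y$, does not. So $z$ does not satisfy $\pi$. Hence all but finitely many of the components of $B$ which satisfy $\pi$ are copies of some $A_z$ with $z\in R\cap K_t=R_t$.

It remains to find a $\Sigma_\alpha$ sentence $\rho$ which is satisfied by $y$ but not by any $z\in R_t$ with $A_z\not\cong A_y$. Then the $\Sigma_\alpha$ sentence $\pi\wedge\rho$ will isolate $y$. If $t>0$, take $\rho=\tau_{t-1}$. If $t=0$, consider $z\in R_0$ with $A_z\not\cong A_y$. If the $\Sigma_\alpha$ theory of $A_y$ were contained in that of $A_z$, then by minimality the two would be equal, contrary to the hypothesis on $F$. So some $\Sigma_\alpha$ sentence is satisfied by $y$ but not by $z$. Let $\rho$ be the conjunction of these finitely many sentences.
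\end{proof}

\subsection{Construction of the tree}

A \emph{marked tree} is a pair $(A,X)$ in which $X$ is a finite subtree of $A$. An isomorphism of marked trees must carry one mark onto the other.

\begin{lem}\label{lem:step}
For each marked tree $(A,X)$ there are a tree $B$ and, for each child $y$ of the root of $B$, a finite subtree $X_y$ of $B_y$ and a $\Sigma_\alpha$ sentence $\theta_y$, such that:
\begin{enumerate}[(1)]
\item $A\leq_\alpha B$;
\item for each tuple $\bar a$ from $X$ there is a tuple $\bar b$ from $\{r\}\cup\bigcup_yX_y$ with $(A,\bar a)\leq_\beta(B,\bar b)$;
\item $B_y\models\theta_y$, with a witness in $X_y$;
\item all but finitely many siblings $z$ of $y$ with $B_z\models\theta_y$ have $(B_z,X_z)\cong(B_y,X_y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\bar c$ list $X$, and let $F$ be the set of children of the root which lie in $X$. Among the $A_y$ with $y\in F$, choose one representative of each $\equiv_\alpha$-class. Form $A'$ by replacing each such $A_y$ by a copy $A'_y$ of its representative. Since $A'_y\leq_\alpha A_y$, for the part $\bar c_y$ of $\bar c$ in $A_y$ there is $\bar d_y$ with $(A_y,\bar c_y)\leq_\beta(A'_y,\bar d_y)$. By Lemma \ref{lem:graft}, $A\equiv_\alpha A'$ and $(A,\bar c)\leq_\beta(A',\bar d)$, where $\bar d$ consists of the root and the $\bar d_y$.

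Apply Lemma \ref{lem:prune} to $A'$ and $F$ to obtain $B$. Then $A\leq_\alpha B$ and $(A,\bar c)\leq_\beta(B,\bar d)$. For each isomorphism type of component of $B$, fix one component $B_y$ of that type, a $\Sigma_\alpha$ sentence $\theta$ isolating $y$, and an isomorphism $g_z\colon B_y\to B_z$ for each component $B_z$ of that type. Choose a finite subtree $Y$ of $B_y$ which contains a witness for $\theta$ and all preimages of entries of $\bar d$ under the maps $g_z$. There are only finitely many such preimages. Set $X_z=g_z(Y)$ and $\theta_z=\theta$. Then (1)--(4) hold.
\end{proof}

For each isomorphism type of marked tree, fix one choice of the objects in Lemma \ref{lem:step}. Given a tree $M$, we build a tree $N$ level by level, and assign a marked tree $(A^x,X^x)$ to each node $x$ of $N$. The root is assigned $(M,\{r\})$. Once $(A^x,X^x)$ has been assigned, let $B^x$ be the tree that we fixed for it. We give $x$ one child for each component of $B^x$, and assign to that child the component together with its mark.

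Thus the components of $B^x$ are the trees $A^y$, and the components of $N_x$ are the trees $N_y$, where in both cases $y$ ranges over the children of $x$ in $N$. Each such $y$ also comes with a sentence $\theta_y$. Because our choices were fixed in advance, the isomorphism type of $N_x$ depends only on the isomorphism type of $(A^x,X^x)$.

\subsection{Verification}

\begin{lem}\label{lem:verify}
For every $\delta\leq\beta$ and every $x\in N$:
\begin{enumerate}[(a)]
\item $A^x\equiv_\delta N_x$.
\item For each finite subtree $\bar d$ of $N_x$, there is $\bar a$ with $(N_x,\bar d)\leq_\delta(A^x,\bar a)$.
\item Let $\bar a$ be a finite subtree of $A^x$, and if $\delta=\beta$ assume that $\bar a$ is contained in $X^x$. Then there is $\bar d$ with $(A^x,\bar a)\leq_\delta(N_x,\bar d)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $\delta$, for all $x$ at once. Part (a) is trivial if $\delta=0$, and otherwise follows from (b) and (c) for the ordinals below $\delta$. With (a) known for all $x$, we prove (b) and (c) by a second induction, on the height of the finite subtree, again for all $x$ at once. For height $0$ they follow from (a).

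For (b), suppose that $\bar d$ has positive height. Its nonempty parts in the components $N_y$ of $N_x$ are finite subtrees of smaller height. Apply the induction hypothesis to these parts, and (a) to the remaining components. By Lemma \ref{lem:graft}, there is $\bar b$ with $(N_x,\bar d)\leq_\delta(B^x,\bar b)$. Since $A^x\leq_\alpha B^x$, there is $\bar a$ with $(B^x,\bar b)\leq_\delta(A^x,\bar a)$.

For (c), suppose that $\bar a$ has positive height. There is $\bar b$ with $(A^x,\bar a)\leq_\delta(B^x,\bar b)$. If $\delta<\beta$, this holds because $B^x\leq_\beta A^x$. If $\delta=\beta$, it holds by Lemma \ref{lem:step}(2), and the part of $\bar b$ in each component $A^y$ can be taken to lie in $X^y$. The tuple $\bar b$ is a finite subtree of the same height as $\bar a$, so its nonempty parts in the components $A^y$ are finite subtrees of smaller height. As before, the induction hypothesis, (a), and Lemma \ref{lem:graft} give $\bar d$ with $(B^x,\bar b)\leq_\delta(N_x,\bar d)$.
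\end{proof}

\begin{lem}\label{lem:noparam}
We have $M\leq_\alpha N$ and $\SR(N)\leq\alpha$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:verify}(b), $A^x\leq_\alpha N_x$ for every $x$. In particular $M\leq_\alpha N$. By Theorem \ref{thm:local}, it remains to show that $\theta_y$ isolates $y$ in $N$ for each non-root node $y$.

As $X^y$ contains a witness for $\theta_y$ in $A^y$, Lemma \ref{lem:verify}(c) with $\delta=\beta$ gives $N_y\models\theta_y$. Suppose that $z$ is a sibling of $y$ and $N_z\models\theta_y$. Then $A^z\models\theta_y$, because $A^z\leq_\alpha N_z$. By Lemma \ref{lem:step}(4), all but finitely many such $z$ have $(A^z,X^z)\cong(A^y,X^y)$, and hence $N_z\cong N_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
We may assume that $\bar a$ is a finite subtree, and we use induction on its height. Height $0$ is Lemma \ref{lem:noparam}. Otherwise, apply the induction hypothesis to each component of $M$ which meets $\bar a$, together with its part of $\bar a$, and apply Lemma \ref{lem:noparam} to each of the other components. By Lemma \ref{lem:graft}, we obtain $(A,\bar b)\geq_\alpha(M,\bar a)$ such that every component of $A$ has Scott rank at most $\alpha$. By Remark \ref{rem:local}, any two $\equiv_\alpha$-equivalent components of $A$ are isomorphic. So Lemma \ref{lem:prune} applies, with $F$ the set of children of the root which lie in $\bar b$. It gives a tree $N$ with $(A,\bar b)\leq_\alpha(N,\bar b)$, whose components have Scott rank at most $\alpha$, and in which the children of the root are $\alpha$-isolated. By Remark \ref{rem:local}, $\SR(N)\leq\alpha$.
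\end{proof}

\section{Lower bounds}\label{sec:lower}

In the $\Pi_2$ example of \cite[Section 5]{HTK}, the children of the root are coloured by a dense set of reals. We use the same idea, but code each bit of a real by a pair of trees which are hard to tell apart.

A \emph{$\Pi_\alpha$ class} is the class of models of a $\Pi_\alpha$ sentence of trees. For a tree $T$, let $\langle n,T\rangle$ be the tree with one node at each of the levels $0,\dots,n$, two nodes at level $n+1$, and one node at level $n+2$, whose cone is $T$. Let $[T_0,T_1,\dots]$ be the tree whose components are the trees $\langle n,T_n\rangle$ for $n<\omega$. For classes of trees $\K,\K_0,\K_1,\dots$, we define the following classes, each taken to be closed under isomorphism:
\begin{align*}
J(\K)&=\{T:\text{every component of $T$ is in }\K\},\\
\textstyle\bigsqcup_n\K_n&=\{\langle n,T\rangle:n<\omega,\ T\in\K_n\},\\
\textstyle\prod_n\K_n&=\{[T_0,T_1,\dots]:T_n\in\K_n\text{ for every }n\}.
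\end{align*}

\begin{lem}\label{lem:ops}
Let $\alpha\geq2$ and $\gamma\geq1$.
\begin{enumerate}[(1)]
\item These three operations take $\Pi_\alpha$ classes to $\Pi_\alpha$ classes.
\item $\SR(\langle n,T\rangle)=\SR(T)$ and $\SR([T_0,T_1,\dots])=\sup_n\SR(T_n)$.
\item For each $n$ and each $\Sigma_\gamma$ sentence $\sigma$, there is a $\Sigma_\gamma$ sentence which holds in a tree $[T_0,T_1,\dots]$ exactly when $T_n\models\sigma$. The same holds for $\Pi_\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $t_n$ be the finitary existential sentence saying that one of the levels $0,\dots,n+1$ has at least two nodes, and let $t_{-1}$ be false. Then $\langle m,T\rangle\models t_n$ if and only if $m\leq n$.

(1) This is clear for $J$. A tree is in $\bigsqcup_n\K_n$ if and only if it satisfies $\bigvee_nt_n$ and, for each $n$, the following: if $t_n\wedge\neg t_{n-1}$ holds, then level $n+1$ has exactly two nodes, level $n+2$ has exactly one, and every node at level $n+2$ has its cone in $\K_n$. This is $\Pi_\alpha$. A tree is in $\prod_n\K_n$ if and only if it is in $J(\bigsqcup_n\K_n)$ and, for each $n$, exactly $n+1$ of its components satisfy $t_n$. The last condition is $\Pi_2$.

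(2) All of the non-root nodes outside the copies of $T$ or the $T_n$ are $1$-rare, as are the roots of these copies. Apply Theorem \ref{thm:local}.

(3) The root of the component $\langle n,T_n\rangle$ is the only child $u$ of the root such that the cone at $u$ satisfies $t_n$ and at least $n$ other components satisfy $t_{n-1}$. Hence the root of $T_n$ is defined by a $\Sigma_1$ formula which depends only on $n$. This gives the claim for $\Sigma_\gamma$, and negation gives it for $\Pi_\gamma$.
\end{proof}

The pairs in the next lemma are in the spirit of the back-and-forth trees of Hirschfeldt and White \cite{HW}.

\begin{lem}\label{lem:codes}
Let $\beta\geq1$.
\begin{enumerate}[(a)]
\item If $\beta$ is a successor, then there are non-isomorphic trees $G_\beta\leq_\beta H_\beta$ of Scott rank at most $\beta$. If $\beta$ is the successor of a limit ordinal, then their copies together form a $\Pi_\beta$ class.
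\item There are trees $C^\beta_f$, for $f\in2^\omega$, of Scott rank at most $\beta$, such that:
\begin{enumerate}[(i)]
\item their copies together form a $\Pi_{\beta+1}$ class, which is a $\Pi_\beta$ class if $\beta$ is a limit;
\item for $n<\omega$ and $i<2$ there is a $\Sigma_\beta$ sentence $\sigma_{n,i}$ which holds in $C^\beta_f$ exactly when $f(n)=i$, and which is $\Sigma_\delta$ for some $\delta<\beta$ if $\beta$ is a limit;
\item for each $\Sigma_\beta$ sentence $\sigma$, the set $\{f:C^\beta_f\models\sigma\}$ is open in $2^\omega$.
\end{enumerate}
\end{enumerate}
\end{lem}

\noindent In (a), Remark \ref{rem:local} gives a $\Sigma_\beta$ sentence $\eta_\beta$ which is true in $G_\beta$ and false in $H_\beta$. In (b), the $\Pi_\beta$ sentence $\pi_f=\bigwedge_n\neg\sigma_{n,1-f(n)}$ holds in $C^\beta_g$ exactly when $g=f$.

\begin{proof}
We prove (a) and then (b), by simultaneous induction on $\beta$.

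(a) Let $G_1$ have two nodes and let $H_1$ have one node.

Suppose that $\beta=\gamma+1$, where $\gamma$ is a successor. Let $H_\beta$ have infinitely many components, all isomorphic to $G_\gamma$, and let $G_\beta$ have in addition one component $H_\gamma$. Each $\Sigma_\gamma$ sentence true in $H_\gamma$ is true in $G_\gamma$, so $G_\beta\leq_\beta H_\beta$ by Corollary \ref{cor:delete}. In both trees the children of the root are isolated by $\eta_\gamma$ or $\neg\eta_\gamma$, so both have Scott rank at most $\beta$.

Suppose that $\beta=\lambda+1$, where $\lambda$ is a limit. Let $f_n=0^n1^\omega$ for $n<\omega$, and let $f_\omega=0^\omega$. Let the components of $H_\beta$ be the $C^\lambda_{f_n}$ for $n<\omega$, and let $G_\beta$ have in addition the component $C^\lambda_{f_\omega}$. By (iii) and Corollary \ref{cor:delete}, $G_\beta\leq_\beta H_\beta$. The sentences $\pi_f$ isolate the children of the root, so both trees have Scott rank at most $\beta$. A tree is a copy of $G_\beta$ or $H_\beta$ if and only if the following three $\Pi_{\lambda+1}$ conditions hold: each component is a copy of some $C^\lambda_f$ with $f$ non-decreasing; for each $n$, some component has $f$ extending $0^n1$; and for any two distinct components, there are $n$ and $i$ such that one satisfies $\sigma_{n,i}$ and the other satisfies $\sigma_{n,1-i}$.

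(b) If $\beta$ is a successor, let $\beta_n=\beta$ for all $n$. If $\beta$ is a limit, let $(\beta_n)$ be an increasing sequence of successor ordinals with limit $\beta$. Set $C^\beta_f=[T_0,T_1,\dots]$, where
\[
(T_{2n},T_{2n+1})=\begin{cases}(G_{\beta_n},H_{\beta_n})&\text{if }f(n)=0,\\(H_{\beta_n},G_{\beta_n})&\text{if }f(n)=1.\end{cases}
\]
By Lemma \ref{lem:ops}, this tree has Scott rank at most $\beta$, and for (ii) we can let $\sigma_{n,i}$ say that $T_{2n+i}\models\eta_{\beta_n}$. Since $G_{\beta_n}$ and $H_{\beta_n}$ have $\Pi_{\beta_n+1}$ Scott sentences, it is $\Pi_{\beta_n+1}$ to say that $(T_{2n},T_{2n+1})$ is one of the two displayed pairs. It is $\Pi_2$ to say that a tree has the form $[T_0,T_1,\dots]$. This gives (i).

For (iii), suppose that $C^\beta_f\models\psi(\bar a)$, where $\psi$ is $\Pi_\delta$ and $\delta<\beta$. Choose $k$ such that $\bar a$ meets no component after the first $2k$, and such that $\beta_n>\delta$ for $n\geq k$. Then $G_{\beta_n}\equiv_\delta H_{\beta_n}$ for $n\geq k$. If $g$ agrees with $f$ below $k$, then $(C^\beta_f,\bar a)\equiv_\delta(C^\beta_g,\bar a)$ by Lemma \ref{lem:graft}, and so $C^\beta_g\models\psi(\bar a)$.
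\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $\alpha^*=\beta+1$, so that either $\alpha=\beta+1$, or $\alpha=\beta$ is a limit. Let $\varphi$ say of a tree that every component is a copy of some $C^\beta_f$, and that for each finite binary string $s$, some component satisfies $\bigwedge_{n<|s|}\sigma_{n,s(n)}$. This sentence is satisfiable, and it is $\Pi_\alpha$ by (i) and (ii) of Lemma \ref{lem:codes}(b).

Let $T\models\varphi$. Its components have Scott rank at most $\beta$, and the sentences $\pi_f$ isolate the children of the root. So $\SR(T)\leq\beta+1$.

Let $\sigma$ be a $\Sigma_{\beta+2}$ sentence true in $T$, with witness $\bar a$. The set $D$ of all $f$ such that $T$ has a component isomorphic to $C^\beta_f$ is dense in $2^\omega$, and so has infinite intersection with each nonempty open set. Choose $f\in D$ such that no component isomorphic to $C^\beta_f$ meets $\bar a$, and delete all of these components to obtain $T'$. By (iii), each $\Sigma_\beta$ sentence true in $C^\beta_f$ holds in infinitely many components of $T'$. By Corollary \ref{cor:delete}, $(T,\bar a)\leq_{\beta+1}(T',\bar a)$, and so $T'\models\sigma$. But $T'\not\cong T$. Thus $T$ has no $\Sigma_{\beta+2}$ Scott sentence. In particular it has no $\Pi_{\beta+1}$ Scott sentence, and $\SR(T)=\beta+1$.
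\end{proof}

\section{The Scott spectra of trees}\label{sec:spectra}

In this section we prove Theorem \ref{thm:spectra}. We show first that conditions (1) and (2) are necessary, and then that every set satisfying them is a spectrum.

\subsection{Models of a prescribed rank}

\begin{prop}\label{prop:succ}
Let $\gamma\geq2$ be a successor ordinal and suppose that $\SR(M)\geq\gamma$. Then there is a tree $N\geq_\gamma M$ with $\SR(N)=\gamma$.
\end{prop}
\begin{proof}
Write $\gamma=\beta+1$. By Theorem \ref{thm:strong}, there is $N'\geq_\gamma M$ with $\SR(N')\leq\gamma$. We are done unless $\SR(N')\leq\beta$. In that case $N'$ has a $\Pi_\gamma$ Scott sentence $\chi$, and $M\models\neg\chi$. Applying Theorem \ref{thm:strong} to $M$ and a witness for $\neg\chi$, we obtain $N\geq_\gamma M$ with $\SR(N)\leq\gamma$ and $N\models\neg\chi$. Then $N\equiv_\beta M\equiv_\beta N'$ and $N\not\cong N'$. By Remark \ref{rem:local}, $\SR(N)>\beta$.
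\end{proof}

\begin{lem}\label{lem:remove}
If $\lambda$ is a limit ordinal and $\SR(T)<\lambda$, then $\SR(T-y)<\lambda$ for each non-root node $y$.
\end{lem}
\begin{proof}
We use Remark \ref{rem:local} and induction on the level of $y$. Deleting or changing one component does not affect whether a given sentence isolates another child of the root. This settles the case where $y$ has level $1$. Otherwise, let $T_u$ be the component containing $y$. By induction $\SR(T_u-y)<\lambda$, and a Scott sentence for $T_u-y$ isolates $u$ in $T-y$.
\end{proof}

\begin{prop}\label{prop:limit}
Let $\lambda$ be a limit ordinal and suppose that $\delta<\lambda\leq\SR(M)$. Then there is a tree $N\equiv_\delta M$ with $\SR(N)=\lambda$.
\end{prop}
\begin{proof}
List the non-root nodes of $M$ as $y_0,y_1,\dots$, with each node listed before its children. We build trees $M^n$ of Scott rank at least $\lambda$, and a non-decreasing sequence of ordinals $\delta_n<\lambda$ with limit $\lambda$. Begin with $M^0=M$ and $\delta_0=\delta+1$. At stage $n$ there are three cases. In each case we take $\delta_{n+1}$ to be at least $\delta_n$ and at least the $n$th term of a fixed sequence cofinal in $\lambda$.
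\begin{description}
\item[Case 1:] The cone at an ancestor of $y_n$ was replaced at an earlier stage. Let $M^{n+1}=M^n$.
\item[Case 2:] Case 1 fails, and $y_n$ is $\lambda$-rare in $M^n$. Passing to a disjunct, $y_n$ is $\varepsilon$-rare for some $\varepsilon<\lambda$. Let $M^{n+1}=M^n$, and take $\delta_{n+1}\geq\varepsilon$.
\item[Case 3:] Cases 1 and 2 fail. The cone at $y_n$ in $M^n$ is still $M_{y_n}$. By Theorem \ref{thm:strong}, there is a tree $C\equiv_{\delta_n}M_{y_n}$ with $\SR(C)\leq\delta_n+1$. Form $M^{n+1}$ by replacing the cone at $y_n$ by $C$.
\end{description}
In Case 3 we must check that $\SR(M^{n+1})\geq\lambda$. By Corollary \ref{cor:delete}, $M^n-y_n\equiv_\lambda M^n$. A tree of Scott rank less than $\lambda$ is isomorphic to every tree which is $\equiv_\lambda$-equivalent to it, so $\SR(M^n-y_n)\geq\lambda$. Since $M^{n+1}-y_n=M^n-y_n$, Lemma \ref{lem:remove} gives $\SR(M^{n+1})\geq\lambda$.

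The cones that we replace are pairwise disjoint. Let $N$ be the result of making all of the replacements. By Lemma \ref{lem:graft},
\begin{equation}\label{eq:approx}
N_z\equiv_{\delta_n}M^n_z
\end{equation}
for every $n$ and every $z\in M$ which is not a proper descendant of a node treated in Case 3. In particular, $N\equiv_{\delta_n}M^n$ for every $n$. So $N\equiv_\delta M$. Also $\SR(N)\geq\lambda$, as otherwise we would have $N\cong M^n$ for large $n$.

Finally, every non-root node of $N$ is $\lambda$-isolated. For the nodes in one of the new cones, including the root of that cone, this holds because the cone has Scott rank less than $\lambda$. Any other node is some $y_n$ treated in Case 2. It is $\delta_{n+1}$-rare in $M^{n+1}$, and so also in $N$, by \eqref{eq:approx} applied to its siblings. By Theorem \ref{thm:local}, $\SR(N)=\lambda$.
\end{proof}

\subsection{The largest rank}

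A sequence of trees \emph{$\gamma$-accumulates} at a tree $C$ if none of its terms is isomorphic to $C$, and each $\Sigma_\gamma$ sentence true in $C$ holds in infinitely many of its terms. Thus a node $y$ of $T$ fails to be $\gamma$-isolated exactly when the cones at its siblings, other than the copies of $T_y$, form a sequence which $\gamma$-accumulates at $T_y$.

\begin{lem}\label{lem:jump}
Suppose that $\SR(M)>\gamma\geq1$. Then there are trees $T^j\equiv_\gamma M$, for $j\leq\omega$, such that $(T^j)_{j<\omega}$ $(\gamma+2)$-accumulates at $T^\omega$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:local}, some non-root node of $M$ is not $\gamma$-isolated. Among all trees $T\equiv_\gamma M$ and all non-root nodes $y\in T$ which are not $\gamma$-isolated, choose a pair for which the level of $y$ is least. Let $x$ be the parent of $y$. Form $T^0$ from $T$ by deleting the components of $T_x$ which are isomorphic to $T_y$. Form $T^j$ by putting back $j$ such components, in such a way that $T^\omega$ is the increasing union of the $T^j$ with $j<\omega$. Then $T\cong T^j$ for some $j\leq\omega$.

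Let $u$ be any node on the path from the root to $x$. By Corollary \ref{cor:delete},
\[(T^\omega_u,\bar b)\leq_{\gamma+1}(T^j_u,\bar b)\qquad\text{for all }\bar b\in T^j_u.\]
Taking $u$ to be the root, we see that $T^j\equiv_\gamma M$ for all $j\leq\omega$. Moreover, a $\Sigma_{\gamma+2}$ sentence true in $T^\omega$ holds in every $T^j$ which contains a witness for it.

It remains to show that $T^j\not\cong T^\omega$ for finite $j$. We have $T^j_x\not\cong T^\omega_x$. So if $T^j\cong T^\omega$, then there is a node $u$ on the path, with parent $w$, such that $T^j_u\not\cong T^\omega_u$ and $T^j_w\cong T^\omega_w$. The trees $T^j_w$ and $T^\omega_w$ have the same components apart from the one at $u$. They also have the same number of components isomorphic to $T^j_u$, so this number is infinite. Since $T^j_u\equiv_\gamma T^\omega_u$, the node $u$ is not $\gamma$-isolated in $T^\omega$. This contradicts the choice of $y$.
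\end{proof}

\begin{prop}\label{prop:parity}
Let $\lambda$ be a limit ordinal and $1\leq k<\omega$. If $\SR(M)\geq\lambda+2k$, then there is a tree $N\equiv_\lambda M$ with $\SR(N)>\lambda+2k$.
\end{prop}
\begin{proof}
We use induction on $k$. Choose a non-root node $y\in M$ which is not $(\lambda+2k-1)$-isolated. We claim that there is a tree $C\equiv_\lambda M_y$ with $\SR(C)>\lambda+2k-2$.

Suppose that $k=1$. By Lemma \ref{lem:define}, there is a $\Pi_\lambda$ sentence which holds in the cone at a sibling $z$ of $y$ exactly when $M_z\equiv_\lambda M_y$. This sentence does not isolate $y$, so there is such a $z$ with $M_z\not\cong M_y$. By Remark \ref{rem:local}, one of $M_y$ and $M_z$ has Scott rank greater than $\lambda$.

Suppose that $k>1$. The tree $M_y$ has no $\Sigma_{\lambda+2k-1}$ Scott sentence, and hence no $\Pi_{\lambda+2k-2}$ Scott sentence. So $\SR(M_y)\geq\lambda+2k-2$, and the claim follows from the induction hypothesis.

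Apply Lemma \ref{lem:jump} to $C$, with $\gamma=\lambda+2k-2$. We obtain trees $T^j\equiv_\lambda M_y$ such that $(T^j)_{j<\omega}$ $(\lambda+2k)$-accumulates at $T^\omega$. Form $N$ from $M$ by adding, for each $j\leq\omega$, a new sibling of $y$ with cone $T^j$. As $y$ is not $\lambda$-rare in $M$, Corollary \ref{cor:delete} gives $N\equiv_\lambda M$. The new node with cone $T^\omega$ is not $(\lambda+2k)$-isolated, so $\SR(N)>\lambda+2k$.
\end{proof}

\subsection{Realizing the spectra}

Say that a class $\K$ of trees has \emph{degree $\gamma$}, where $\gamma\geq1$, if
\begin{enumerate}[(i)]
\item each member of $\K$ has Scott rank at most $\gamma$, and is characterized up to isomorphism within $\K$ by a $\Sigma_{\gamma+1}$ sentence; and
\item some sequence of members of $\K$ $\gamma$-accumulates at a member of $\K$.
\end{enumerate}
The next lemma shows that each new level adds two to the degree. The same rate of growth appears in the calculation by Mahmoud and Mirabi \cite{MM} of Scott ranks of trees of finite height.

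\begin{lem}\label{lem:degree}
If $\K$ has degree $\gamma$, then the largest Scott rank in $J(\K)$ is $\gamma+1$, and $J(\K)$ has degree $\gamma+2$.
\end{lem}
\begin{proof}
By (i) and Remark \ref{rem:local}, each member of $J(\K)$ has Scott rank at most $\gamma+1$, and so has a $\Pi_{\gamma+2}$ Scott sentence. Take a sequence from $\K$ which $\gamma$-accumulates at some $C\in\K$. For $j\leq\omega$, let the components of $T^j$ be the terms of this sequence together with $j$ copies of $C$. The roots of these copies are not $\gamma$-isolated, so $\SR(T^\omega)=\gamma+1$. The $T^j$ are pairwise non-isomorphic. By Corollary \ref{cor:delete}, each $\Sigma_{\gamma+2}$ sentence true in $T^\omega$ holds in $T^j$ for all large $j$. So $(T^j)_{j<\omega}$ $(\gamma+2)$-accumulates at $T^\omega$.
\end{proof}

\begin{prop}\label{prop:max}
For each $\gamma\geq1$, there is a class of trees whose largest Scott rank is $\gamma$. It can be taken to be a $\Pi_{\lambda+1}$ class if $\gamma=\lambda+2k$ with $\lambda$ a limit ordinal and $1\leq k<\omega$, and a $\Pi_2$ class otherwise.
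\end{prop}
\begin{proof}
By Lemmas \ref{lem:ops} and \ref{lem:degree}, iterating $J$ on a $\Pi_\alpha$ class of degree $\delta$ gives $\Pi_\alpha$ classes with largest Scott ranks $\delta+1,\delta+3,\delta+5,\dots$.

For a successor ordinal $\beta$, the class of copies of $G_\beta$ and $H_\beta$ has degree $\beta$: the two trees are distinguished by $\eta_\beta$, and the constant sequence $G_\beta$ $\beta$-accumulates at $H_\beta$. For $\beta=1$ this is a $\Pi_2$ class, which handles $\gamma=2,4,6,\dots$. For $\beta=\lambda+1$ it is a $\Pi_{\lambda+1}$ class, which handles $\gamma=\lambda+2,\lambda+4,\dots$.

The trees with no nodes at level $2$ form a $\Pi_2$ class, and all have Scott rank $1$. This class has degree $2$, since a $\Sigma_2$ sentence true in its infinite member holds in all sufficiently large finite members. This handles $\gamma=1,3,5,\dots$.

To handle $\gamma=\lambda,\lambda+1,\lambda+3,\dots$, it is enough to find a $\Pi_2$ class of degree $\lambda$ whose largest Scott rank is $\lambda$. We do this by induction on the limit ordinal $\lambda$. Let $(\delta_n)$ be an increasing sequence of nonzero ordinals with limit $\lambda$. By the cases already handled, there are $\Pi_2$ classes $\K_n$ whose largest Scott ranks lie strictly between $\delta_n+1$ and $\lambda$. Let $A_n\in\K_n$ have the largest rank. By Theorem \ref{thm:strong}, there is $B_n\geq_{\delta_n+1}A_n$ of Scott rank at most $\delta_n+1$. Then $B_n\in\K_n$, $B_n\equiv_{\delta_n}A_n$, and $B_n\not\cong A_n$.

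By Lemma \ref{lem:ops}, $\prod_n\K_n$ is a $\Pi_2$ class whose largest Scott rank is $\lambda$, and each of its members has a $\Pi_\lambda$ Scott sentence. Let $C=[A_0,A_1,\dots]$, and obtain $C^n$ from $C$ by changing $A_n$ to $B_n$. Then $C^n\not\cong C$, and $C^n\equiv_{\delta_n}C$ by Lemma \ref{lem:graft}. So $(C^n)$ $\lambda$-accumulates at $C$, and the class has degree $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectra}]
Let $\varphi$ be a $\Pi_\alpha$ sentence of trees. Suppose that $M\models\varphi$ and $\alpha^*\leq\gamma\leq\SR(M)$. If $\gamma$ is a successor, then Proposition \ref{prop:succ} gives a model of $\varphi$ of Scott rank $\gamma$. If $\gamma$ is a limit, then $\alpha<\gamma$, and Proposition \ref{prop:limit} with $\delta=\alpha$ gives such a model. So $\Spec(\varphi)$ satisfies (1). Condition (2) follows from Proposition \ref{prop:parity} and (1).

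For the converse, call a set \emph{realizable} if it is the spectrum of a $\Pi_\alpha$ sentence of trees. The empty set is realizable. By Lemma \ref{lem:ops} and the operation $\bigsqcup$, a countable union of realizable sets is realizable. We show that three kinds of sets are realizable.

First, $\{\gamma\}$ is realizable for $1\leq\gamma<\alpha^*$. If $\gamma<\alpha$, use a Scott sentence for a tree of Scott rank $\gamma$. Such a tree exists by Proposition \ref{prop:max}. Otherwise $\gamma=\alpha$ is a limit. Then $C^\alpha_f$ has a $\Pi_\alpha$ Scott sentence by (i) and (ii) of Lemma \ref{lem:codes}(b), and no $\Sigma_\alpha$ Scott sentence by (iii). So its Scott rank is exactly $\alpha$.

Second, call $\gamma\geq\alpha^*$ \emph{allowed} if it is not of the form $\lambda+2k$ with $\lambda\geq\alpha$ a limit and $1\leq k<\omega$. We claim that $[\alpha^*,\gamma]$ is realizable for every allowed $\gamma$. By Proposition \ref{prop:max}, there is a $\Pi_\alpha$ class $\K$ whose largest Scott rank is $\gamma$. Let $\K_0$ be the $\Pi_\alpha$ class of Theorem \ref{thm:lower}, and let $\K_n=\K$ for $n\geq1$. The spectrum of $\prod_n\K_n$ is contained in $[\alpha^*,\gamma]$ and contains $\gamma$. By the necessity of (1), it is the whole interval.

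Third, $[\alpha^*,\omega_1)$ is realizable, by the same argument with $\K$ the class of all trees.

Now let $S$ satisfy (1) and (2). The part of $S$ below $\alpha^*$ is a countable union of sets of the first kind. If $S$ is unbounded in $\omega_1$, then by (1) the rest of $S$ is $[\alpha^*,\omega_1)$. If $S$ is bounded, then by (2) each element of the rest of $S$ is at most some allowed element of $S$. By (1), the rest of $S$ is then a countable union of sets of the second kind. In either case $S$ is realizable.
\end{proof}

\end{document}
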